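# A short proof of the Lefschetz theorem for degeneracy loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** We deduce Debarre's Lefschetz theorem for degeneracy loci directly from the Lefschetz hyperplane theorem. The only other tools are the Thom isomorphism and the long exact sequence of a pair. The proof gives a larger range of degrees, quadratic where the known one is linear. The same argument treats skew-symmetric maps.

## 1. Known results and what is new

We work over $\mathbf C$, and cohomology has integer coefficients. Throughout, $X$ is a projective local complete intersection (lci) of pure dimension $n$, and $u:E\to F$ is a morphism of vector bundles of ranks $e$ and $f$ on $X$. Put

$$D_r=\{x\in X:\operatorname{rk}u_x\le r\},\qquad \delta(r)=n-(e-r)(f-r).$$

Nothing is assumed about the dimensions or the singularities of the loci $D_r$.

Suppose that $X$ is irreducible and that $\operatorname{Hom}(E,F)$ is ample. Fulton and Lazarsfeld [FL] proved that $D_r$ is non-empty if $\delta(r)\ge0$ and connected if $\delta(r)\ge1$. Debarre extended this to higher cohomology. Set $\varepsilon(0)=1$ and $\varepsilon(1)=2$, and for $k\ge1$ set $\varepsilon(2k)=0$ and $\varepsilon(2k+1)=1$.

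**Debarre's theorem** [D, Théorème 2.2]. *Assume that $\operatorname{Hom}(E,F)$ is ample. If $\lfloor m/2\rfloor\le r$ and $\delta(r-\lfloor m/2\rfloor)\ge\varepsilon(m)$, then the restriction $H^p(X)\to H^p(D_r)$ is bijective for $p\le m$.*

I know of no other proof of this theorem, and of no improvement of its range in this generality. For a later discussion, and for related results in intersection cohomology, see [FF]. We prove the following.

**Theorem 1.** *Assume that $\operatorname{Hom}(E,F)$ is ample, and let $0\le k\le r$. Then*

$$H^p(X,D_r)=0\qquad\text{for}\qquad p\le k(k+2)+\min\{\delta(r-k),\,2k+2\}.$$

**Theorem 1 implies Debarre's theorem.** Take $k=\lfloor m/2\rfloor$. Since $\varepsilon(m)\le2$, we get $H^p(X,D_r)=0$ for $p\le k(k+2)+\varepsilon(m)$. This bound equals $m+1$ if $k=0$, and $m+k^2$ if $k\ge1$. In both cases restriction is bijective for $p\le m$. For $m\ge2$ it is in fact bijective for all $p<m+\lfloor m/2\rfloor^2$.

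### Comparison of the proofs

The proof in [D] takes place on the Grassmann bundle $G(e-r,E)$ and has four parts:

1. the Fulton–Lazarsfeld vanishing theorem for the complement of a zero locus in this bundle;
2. a duality spectral sequence and Hamm's local estimates, to allow lci singularities;
3. a description of two families of higher direct image sheaves by Schubert classes;
4. an inductive comparison of two Leray spectral sequences.

The proof below uses no Grassmannian, direct image sheaf or spectral sequence, and no result of [D] or [FL].

The new idea is to use the space of all $j$-tuples of vectors in $\ker u$, linearly independent or not, and to let $j$ vary. Over each locus of constant rank this space is a vector bundle, so it only shifts compactly supported cohomology. A suitable choice of $j$ then isolates one rank at a time.

Two ingredients are older. Turning ampleness into an affine variety, as in Lemma 2, is the standard device behind Sommese's theorem on zero loci and behind [FL]; see [S] and [L]. The use of the kernel bundle comes from Lazarsfeld's bound for maps of constant rank [L, Theorem 2.2], which corresponds to $j=1$.

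## 2. Tools

We use three standard facts about cohomology with compact supports.

**(L) Lefschetz hyperplane theorem.** *If $T$ is an affine lci of pure dimension $d$, then $H^p_c(T)=0$ for $p<d$.*

Equivalently, $H^p(\overline T,\overline T\setminus T)=0$ for $p<d$, where $\overline T$ is the projective closure. This is the hyperplane theorem for a projective variety that is lci off the hyperplane ([H]; [GM, Part II, §1.2]). If $X$ is smooth we need it only for smooth $T$, where it is the theorem of Andreotti and Frankel [AF].

**(T) Thom isomorphism.** *If $B'\to B$ is a complex vector bundle or affine-space bundle of rank $a$, then $H_c^{p+2a}(B')\cong H_c^p(B)$.*

**(E) Exact sequence.** *If $Z'\subset Z$ is closed, there is an exact sequence*

$$\cdots\to H^p_c(Z\setminus Z')\to H^p_c(Z)\to H^p_c(Z')\to H^{p+1}_c(Z\setminus Z')\to\cdots.$$

In particular, $H^p_c(Z)=0$ if $Z$ has a finite filtration by closed subsets whose successive differences all have $H^p_c=0$.

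## 3. Proof of Theorem 1

Let $X_l$ be the locus where $u$ has rank exactly $l$, and let $X^\circ=X\setminus D_0$. In the two lemmas we assume only that $u$ is a section of an ample subbundle $V\subset\operatorname{Hom}(E,F)$. For Theorem 1, $V$ is the whole bundle.

**Lemma 2.** *Let $j\ge1$, and let $N$ be the open subset of the total space of $E^{\oplus j}$ where $(uv_1,\dots,uv_j)\ne0$. Then $H^q_c(N)=0$ for $q\le n+j(e-f)$.*

*Proof.* The variety $A=\{\varphi\in V^*:\langle u,\varphi\rangle=1\}$ is affine. Indeed, $\varphi\mapsto[\varphi]$ identifies it with the non-vanishing locus of a section of the ample line bundle $\mathcal O(1)$ on the projective bundle of lines in $V^*$.

Consider the morphism

$$E^{\oplus j}\oplus(F^*)^{\oplus j}\longrightarrow E\otimes F^*\longrightarrow V^*,\qquad (v,w)\longmapsto\Big(\sum_a v_a\otimes w_a\Big)\Big|_V.$$

It is an affine morphism, because its source and target are affine over $X$. Hence the preimage of $A$,

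$$T=\Big\{(v,w):\ \sum_a w_a(uv_a)=1\Big\},$$

is affine. Forgetting $w$ makes $T$ an affine-space bundle of rank $jf-1$ over $N$. So $T$ is an lci of pure dimension $n+je+jf-1$, or is empty. By (T) and (L),

$$H^q_c(N)\cong H_c^{q+2jf-2}(T)=0\qquad\text{for } q\le n+j(e-f).\qquad\blacksquare$$

**Lemma 3.** *Let $j\ge1$, $1\le l\le\min\{e,f\}$ and $p<n-j(e+f-2l)$. Then $H^p_c(X_l)=0$, provided that*

- (a) $H_c^{p-2jl}(X^\circ)=0$;
- (b) $H_c^{p+1+2jb}(X_{l+b})=0$ *for all* $b\ge1$;
- (c) $H_c^{p-1-2jb}(X_{l-b})=0$ *for* $1\le b<l$.

*Proof.* Put $q=p+2j(e-l)$. Let $M$ be the total space of $E^{\oplus j}$ over $X^\circ$, and let $K=M\setminus N$ be the closed subset of $j$-tuples in $\ker u$. We have $H^q_c(M)=0$ by (a) and (T). We have $H_c^{q+1}(N)=0$ by Lemma 2, since $q<n+j(e-f)$. Hence $H^q_c(K)=0$ by (E).

The part $K_t$ of $K$ over $X_t$ is a vector bundle of rank $j(e-t)$. Write $K_{>l}$, $K_{\le l}$ and $K_{<l}$ for the corresponding unions; the last two are closed in $K$. By (T) and (E), condition (b) gives $H_c^{q+1}(K_{>l})=0$, and condition (c) gives $H_c^{q-1}(K_{<l})=0$. The exact sequences

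$$H_c^q(K)\to H^q_c(K_{\le l})\to H_c^{q+1}(K_{>l}),$$

$$H_c^{q-1}(K_{<l})\to H^q_c(K_l)\to H^q_c(K_{\le l})$$

now show that $H^p_c(X_l)\cong H^q_c(K_l)=0$. $\blacksquare$

*Proof of Theorem 1.* Put $s=r-k$. We claim that

$$H_c^{\,j^2+i}(X_{s+j})=0\qquad\text{for all integers } j\ge1 \text{ and } i<\min\{\delta(s),2j\}.\tag{1}$$

Here $i$ may be negative. The theorem follows from (1) and (E), because $H^p(X,D_r)=H^p_c(X\setminus D_r)$ and $X\setminus D_r$ is the union of the $X_{s+j}$ with $j\ge k+1$.

Suppose that (1) fails. A counterexample has $s+j\le\min\{e,f\}$ and $i\ge-j^2$, so there are only finitely many. Choose one with $i$ minimal and, for this $i$, with $j$ maximal. We apply Lemma 3 with this $j$, with $l=s+j$ and with $p=j^2+i$. The condition on $p$ holds, since

$$p<j^2+\delta(s)=n-j(e+f-2l)-(e-l)(f-l).$$

*Condition (a).* Since $i\le2j-1$, we have $p-2jl\le-(j-1)^2-2js$. So the degree $p-2jl$ is negative, unless $s=0$ and $i=j=1$, when it is zero. In that case the minimality of $i$ gives $H^0_c(X_t)=0$ for all $t\ge1$, and hence $H^0_c(X^\circ)=0$.

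*Condition (b).* We have

$$p+1+2jb=(j+b)^2+i',\qquad i'=i+1-b^2\le i.$$

The group vanishes by the choice of $(i,j)$.

*Condition (c).* We have

$$p-1-2jb=(j-b)^2+i',\qquad i'=i-1-b^2<i.$$

Moreover $i'\le2j-2-b^2<2(j-b)$. For $b<j$, the group therefore vanishes by the minimality of $i$. For $b=j$ the degree is $i'<0$, and for $b>j$ it is smaller still.

Lemma 3 gives $H^p_c(X_l)=0$, a contradiction. $\blacksquare$

This completes the proof of Debarre's theorem. The remaining two sections are complements.

## 4. Skew-symmetric maps

Let $L$ be a line bundle on $X$, and let $u:E\to E^*\otimes L$ be skew-symmetric. Put

$$A_r=D_{2r},\qquad\alpha(r)=n-\binom{e-2r}{2}.$$

Let $\varepsilon'(m)=m+1$ for $0\le m<4$. For $m\ge4$, let $\varepsilon'(m)$ be the remainder of $m$ modulo $4$.

Debarre's second Lefschetz theorem [D, Théorème 5.1] assumes that $\bigwedge^2E^*\otimes L$ is ample, that $\lfloor m/4\rfloor\le r$, and that $\alpha(r-\lfloor m/4\rfloor)\ge\varepsilon'(m)$. It concludes that $H^p(X)\to H^p(A_r)$ is bijective for $p\le m$. Its proof uses a vanishing theorem of Tu [Tu] and the cohomology of isotropic Grassmannians of degenerate forms. Lemma 3 replaces both.

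**Theorem 4.** *Assume that $\bigwedge^2E^*\otimes L$ is ample, and let $0\le k\le r$. Then*

$$H^p(X,A_r)=0\qquad\text{for}\qquad p\le k(2k+3)+\min\{\alpha(r-k),\,4k+4\}.$$

To recover Debarre's statement, take $k=\lfloor m/4\rfloor$ and note that $\varepsilon'(m)\le4$. The number $k(2k+3)+\varepsilon'(m)$ equals $m+1$ if $k=0$, and $m+k(2k-1)\ge m+1$ if $k\ge1$.

*Proof.* Take $F=E^*\otimes L$ and $V=\bigwedge^2E^*\otimes L$. Only even ranks occur. Put $s=r-k$ and $g(j)=j(2j-1)$. Since $g(k+1)=k(2k+3)+1$, it suffices as before to prove

$$H_c^{\,g(j)+i}(X_{2s+2j})=0\qquad\text{for } j\ge1 \text{ and } i<\min\{\alpha(s),4j\}.$$

Choose a counterexample with $i$ minimal, and then with $j$ maximal. Put $l=2s+2j\le e$ and $p=g(j)+i$. Then

$$p<g(j)+\alpha(s)=n-2j(e-l)-\binom{e-l}{2},$$

so $p$ satisfies the inequality of Lemma 3. In conditions (b) and (c), only even values $b=2h$ matter.

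*Condition (a).* We have $p-2jl\le-(j-1)(2j-1)-4js$. So this degree is negative, unless $(s,j,i)=(0,1,3)$, when it is zero. In that case $H^0_c(X^\circ)=0$ by the minimality of $i$, as before.

*Condition (b).* We have $p+1+4jh=g(j+h)+i'$ with $i'=i+1-h(2h-1)\le i$. The group vanishes by the choice of $(i,j)$.

*Condition (c).* We have $p-1-4jh=g(j-h)+i'$ with $i'=i-1-h(2h+1)<i$. Moreover $i'\le4j-2-h(2h+1)<4(j-h)$. For $h<j$ the group vanishes by the minimality of $i$. For $h\ge j$ the degree is negative.

Lemma 3 gives $H^p_c(X_l)=0$, a contradiction. $\blacksquare$

## 5. Sharpness

The bound of Theorem 1 cannot be improved as a function of $k$ and $\delta(r-k)\ge0$. Given $k\ge0$ and $d\ge0$, the following examples have $\delta(r-k)=d$, and have $H^p(X,D_r)\ne0$ in the first excluded degree

$$p=(k+1)^2+\min\{d,2k+2\}.$$

**The case $d\le2k+2$.** Take $r=k$, $e=f=k+1$ and $n=(k+1)^2+d$. On $X=\mathbf P^n$, let $u:\mathcal O^e\to\mathcal O(n+1)^e$ be multiplication by $x_0x_1\cdots x_n$. Then $\delta(0)=d$ and $X\setminus D_r=(\mathbf C^*)^n$, which has $H^n_c\ne0$.

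**The case $d\ge2k+2$.** Take $r=k+1$, $e=k+2$ and $f=d-k\ge e$. On $X=\mathbf P(\operatorname{Hom}(\mathbf C^e,\mathbf C^f))$, let $u:\mathcal O^e\to\mathcal O(1)^f$ be the tautological map. Then $\delta(1)=e+f-2=d$. The complement $X\setminus D_r$ is the space of injective matrices modulo scalars. By polar decomposition it is the product of a compact manifold with $\mathbf R^{e^2-1}$. It therefore has $H^p_c\ne0$ for $p=e^2-1=(k+1)^2+2k+2$.
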